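\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\M}{{\bf m}}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\GCD}{\operatorname{GCD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
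\title{Integrally closed ideals of the Goto-class and convex staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 13A30}
\keywords{integrally closed ideals, contracted ideals, unique factorization, Newton polygons, associated graded rings}

\begin{abstract}
Conca, De Negri and Rossi proved that the Goto-class $\G^*$ of integrally closed ideals of a polynomial ring is closed under product and has a unique factorization property. We give a short elementary proof of their theorem. It rests on a symmetry argument for products of contracted ideals and on a criterion that reduces integral closedness to convexity in the plane. As an application, we show that every proper ideal in $\G^*$ has a Cohen-Macaulay associated graded ring.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Zariski \cite[Appendix 5]{ZS} govern the integrally closed ideals of a regular local ring of dimension $2$: their products are integrally closed, and they factor uniquely into simple ones. Both fail from dimension $3$ on, and substitutes have been studied by Cutkosky \cite{C} and Lipman \cite{L}, among others. For recent work on the related problem of finding integrally closed ideals with a normal Cohen-Macaulay Rees algebra, see \cite{EGHU}.

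We work with homogeneous ideals of $R=K[x_1,\dots,x_n]$ and put $\M=(x_1,\dots,x_n)$. As in \cite{CDR}, $I_k$ is the space of forms of degree $k$ in $I$, the ideal it generates is $I_{\langle k\rangle}$, and the order $o(I)$ is the least $k$ with $I_k\neq0$.

Conca, De Negri and Rossi \cite{CDR} introduced a class $\C$ of contracted ideals and, inside it, the Goto-classes $\G\supseteq\G^*$. Their main theorem \cite[4.8]{CDR} says that $\G^*$ is closed under product and that, up to powers of $\M$, its members factor uniquely into simple ideals, each of the form $\overline{(x_1^d,\dots,x_{n-1}^d,x_n^t)}$ in suitable coordinates. Their proof, the only one we know of, has four stages. Products in $\C$ are treated through componentwise linearity, by means of the regularity bounds of \cite{CH} and the results on Koszul homology of \cite{CHH}. A factorization theorem for $\C$ is then obtained from ideal transforms. Next, integral closedness is shown to be compatible with multiplication by $\M$, with transforms and with that factorization. Finally Zariski's theorems are applied to each factor.

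The purpose of this note is to give a direct proof that uses none of these tools. We show that $\C$ is closed under product by an argument whose only input is that the transpositions $(1\,i)$ generate the symmetric group, see Proposition \ref{product}. We then attach to $I\in\G$ and to each point $P$ of projective space a subset $N_P(I)$ of $\NN^2$. These sets add under products and determine $I$ up to powers of $\M$. They are all convex exactly when $I$ is integrally closed, see Proposition \ref{criterion}. The theorem follows by cutting polygons into primitive edges, see Theorem \ref{main}.

Some ingredients come from earlier work. Lemma \ref{basic}(1) and the localization in Proposition \ref{newton}(1) appear in \cite[2.7, 4.7]{CDR}, and the sum of the sets $N_P(I)$ corresponds to the product of sequences used there for a single point. Lemma \ref{plane} is the combinatorial form of Crispin Qui\~nonez's factorization of monomial ideals in two variables \cite{Cr}. The proof of simplicity in Proposition \ref{simple} is a variant of the weight argument in \cite[1.1]{BT}. We include proofs of all of these.

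The last section is an application and is not needed for the main theorem. In \cite[4.12, 4.14]{CDR} the ring $\gr_I(R)$ is shown to be Cohen-Macaulay for $I\in\G^*$ when $I$ is monomial or $n\le3$. We remove these restrictions in Theorem \ref{CM}, which answers \cite[Question 4.11]{CDR}.

\section{Contracted ideals and the class $\C$}

From now on $K$ is an infinite field (see Remark \ref{finite}) and $n\ge2$, since for $n=1$ there are only the powers of $\M$ to consider. Ideals are non-zero and, unless otherwise stated, homogeneous. We write $I^{\sat}=\bigcup_s(I:\M^s)$.

An ideal $I$ is \emph{contracted} if $I=IR[\M/y]\cap R$ for some non-zero linear form $y$. Since $IR[\M/y]=\bigcup_s\M^sI/y^s$, this means that
\[
\M^sI:y^s=I\quad\text{for every } s\in\NN.
\]

\begin{definition}
A non-zero linear form $\ell$ is \emph{adapted} to $I$ if $I+(\ell)=\M^{o(I)}+(\ell)$. The class $\C$ consists of the contracted ideals of finite colength that have an adapted linear form.
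\end{definition}

This is one of the equivalent forms of \cite[Definition 3.1]{CDR}; we do not use the others. If $d=o(I)$, then $\ell$ is adapted to $I$ iff $R_d=I_d+\ell R_{d-1}$. This is an open condition on $\ell$, so any two ideals in $\C$ have a common adapted form. Multiplying by $R_{k-d}$ and using induction on $s$, we get
\begin{equation}\label{division}
R_{k+s}=I_kR_s+\ell^{s+1}R_{k-1}\qquad\text{for } k\ge d,\ s\ge0.
\end{equation}

\begin{lemma}\label{basic}
Let $I\in\C$. Then:
\begin{itemize}
\item[(1)] Every form of degree $k$ in $I_{\langle k\rangle}^{\sat}$ belongs to $I$.
\item[(2)] $\M I:\ell=I$ for every $\ell$ adapted to $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Such a form $f$ satisfies $y^sf\in I_kR_s\subseteq\M^sI$ for $s\gg0$.

(2) Let $0\ne f\in R_k$ with $\ell f\in\M I$. Then $\ell f\in R_1I_k$ and $k\ge o(I)$. Hence $R_kf=(I_k+\ell R_{k-1})f\subseteq I_{\langle k\rangle}$, and (1) applies.
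\end{proof}

Let $\C_\ell$ be the set of ideals $I$ such that $\ell$ is adapted to $I$ and $\M I:\ell=I$. The second condition says that two elements of $\M I$ which are congruent modulo $\ell$ are congruent modulo $\ell I$.

\begin{proposition}\label{product}
If $I,J\in\C_\ell$, then $IJ\in\C_\ell$.
\end{proposition}

\begin{proof}
Clearly $\ell$ is adapted to $IJ$, so we must show that $\M IJ/\ell IJ\to R/(\ell)$ is injective. We may assume that $\ell=x_n$. The letters $u,v,w$ will denote monomials in $x_1,\dots,x_{n-1}$ with $\deg u=o(I)$, $\deg v=o(J)$ and $\deg w>0$. Choose $f_u\in I$ and $g_v\in J$ congruent to $u$ and $v$ modulo $\ell$.

Every element of $\M I$ is congruent to a $K$-linear combination of the $wf_u$ modulo $\ell$, and therefore modulo $\ell I$. Thus $\M IJ=\ell IJ+\sum_uf_u\M J$. Applying the same remark to $\M J$, we see that $\M IJ/\ell IJ$ is spanned over $K$ by the classes $[w,u,v]$ of the products $wf_ug_v$.

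We claim that $[w,u,v]$ depends only on the monomial $wuv$. If $wu=w'u'$, then $wf_u-w'f_{u'}\in\ell I$, so $[w,u,v]=[w',u',v]$. Likewise $[w,u,v]=[w',u,v']$ if $wv=w'v'$. Now list the variables of $w$, then those of $u$, then those of $v$, with repetitions. The first entry belongs to $w$, so exchanging it with any other entry does not change the class. These transpositions generate all permutations of the list, and the claim follows.

Hence $\M IJ/\ell IJ$ has a spanning set whose elements map to distinct monomials of $R/(\ell)$. The map is therefore injective.
\end{proof}

\begin{corollary}\label{closed}
The class $\C$ is closed under product.
\end{corollary}

\begin{proof}
Let $\ell$ be adapted to $I,J\in\C$. Then $\C_\ell$ contains $\M$ and, by \ref{basic}, also $I$ and $J$. By \ref{product} it contains every $\M^sIJ$. So $\M^{s+1}IJ:\ell=\M^sIJ$ for all $s$, and by induction $\M^sIJ:\ell^s=IJ$.
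\end{proof}

\begin{remark}\label{finite}
That $K$ is infinite is implicit in \cite{CDR}, where general linear forms are used, and it is necessary for \ref{closed} and \ref{main}. Over the field with two elements, the product $(x,y^2)(y,x^2)(x+y,x^2)\subset K[x,y]$ has no adapted form, because its only non-zero cubic is $xy(x+y)$.
\end{remark}

\section{The Goto-classes $\G$ and $\G^*$}

We begin with a fact about the plane. A \emph{staircase} is a subset $N$ of $\NN^2$ with finite complement such that $N+\NN^2=N$. It is \emph{convex} if it contains all the lattice points of its convex hull. Staircases are added as sets, the empty sum being $\NN^2$. For coprime positive integers $p,q$ put
\[
T(p,q)=\{(j,a)\in\NN^2:\ qj+pa\ge pq\}.
\]

\begin{lemma}\label{plane}
A staircase is convex iff it is a finite sum of staircases $T(p,q)$, and then the summands are unique up to order. In particular, sums of convex staircases are convex.
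\end{lemma}

\begin{proof}
Let $T_i=T(p_i,q_i)$ with $q_1/p_1\ge\dots\ge q_s/p_s$. The points
\[
z_i=(p_1+\dots+p_i,\ q_{i+1}+\dots+q_s),\qquad i=0,\dots,s,
\]
form a convex broken line joining the two axes. It bounds the region $\Delta$ of the first quadrant defined by $\lambda_i\ge\lambda_i(z_i)$ for $i=1,\dots,s$, where $\lambda_i(j,a)=q_ij+p_ia$. We claim that $T_1+\dots+T_s=\Delta\cap\NN^2$.

On $T_h$ the function $\lambda_i$ attains its minimum at $(p_h,0)$ if $h\le i$, and at $(0,q_h)$ if $h>i$. These points add up to $z_i$, which proves $\subseteq$. Conversely, let $z\in\Delta\cap\NN^2$. Choose $i$ so that $z$ lies on or above the segment $z_{i-1}z_i$, or take $i=s$ if $z$ is to the right of $z_s$. Subtracting the points just listed for all $h\neq i$ moves this segment to the one joining $(0,q_i)$ and $(p_i,0)$. So it moves $z$ into $T_i$, which proves $\supseteq$.

Thus the sum is convex. It determines its summands, because the vectors $(p_i,-q_i)$ are the steps between consecutive lattice points on the bounded edges of its convex hull $\Delta$. Finally, given any convex staircase, these steps define a sum of $T(p,q)$'s with the same convex hull, hence equal to it.
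\end{proof}

By a \emph{point} we now mean an ideal $P$ of $R$ generated by $n-1$ independent linear forms. Let $\nu_P$ be the $P$-adic valuation, so that $\nu_P(f)\ge a$ iff $f\in P^a$. Note that $\nu_P(f)\le\deg f$ for every non-zero form $f$. We recall the remaining definitions of \cite{CDR}.

\begin{definition}
For $I\in\C$ and $j\in\NN$ put $Q_j(I)=I_{\langle o(I)+j\rangle}^{\sat}$. The class $\G$ consists of the $I\in\C$ such that every $Q_j(I)$ is a finite, possibly empty, intersection of powers of points. The class $\G^*$ consists of the integrally closed ideals in $\G$. We write $I\equiv J$ if $\M^rI=\M^sJ$ for some $r,s\in\NN$. An ideal is \emph{simple} if it is not a product of two proper ideals.
\end{definition}

For $I\in\G$ of order $d$ and a point $P$, consider the staircase
\[
N_P(I)=\{(j,a)\in\NN^2:\ \nu_P(f)\le a\text{ for some } f\in I_{d+j}\}.
\]
The exponent of $P$ in $Q_j(I)$ is the least value of $\nu_P$ on $I_{d+j}$, that is, the least $a$ with $(j,a)\in N_P(I)$. In particular $N_P(I)=\NN^2$, except for the finitely many points that contain $I_d$.

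\begin{proposition}\label{newton}
Let $I,J\in\G$ have orders $d\ge e$. Then:
\begin{itemize}
\item[(1)] $IJ\in\G$, and $N_P(IJ)=N_P(I)+N_P(J)$ for every $P$.
\item[(2)] A non-zero form $f$ of degree $d+j$ is in $I$ iff $(j,\nu_P(f))\in N_P(I)$ for every $P$.
\item[(3)] $I\equiv J$ iff $N_P(I)=N_P(J)$ for every $P$, and then $I=\M^{d-e}J$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We have $IJ\in\C$ by \ref{closed}, and $(IJ)_{d+e+j}=\sum_{i=0}^jI_{d+i}J_{e+j-i}$. Localize at a homogeneous prime $P\ne\M$. Each summand generates a power of $PR_P$, with exponent $0$ unless $P$ is a point. So the sum generates the power with the least of these exponents. By primary decomposition $IJ\in\G$, and the exponents give the formula.

(2) The condition says that $f\in Q_j(I)$, so this is \ref{basic}(1).

(3) Since $\M\in\G$ and $N_P(\M)=\NN^2$, multiplication by $\M$ does not change the staircases. By (2), two ideals of $\G$ with the same order and the same staircases are equal.
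\end{proof}

\begin{proposition}\label{criterion}
An ideal $I\in\G$ is integrally closed iff $N_P(I)$ is convex for every point $P$.
\end{proposition}

\begin{proof}
Put $d=o(I)$. By \ref{newton}(1), $N_P(I^r)$ consists of the sums of $r$ elements of $N_P(I)$. Hence a lattice point $z$ lies in the convex hull of $N_P(I)$ iff $rz\in N_P(I^r)$ for some $r>0$.

Assume that all the $N_P(I)$ are convex. Since $\overline I$ is homogeneous \cite[Section 5.2]{HS}, it suffices to show that a non-zero form $f\in\overline I$, of degree $k$ say, is in $I$. Write $f^r=\sum_{i=1}^rc_if^{r-i}$ with $c_i\in(I^i)_{ik}$. Given $P$, some $i$ satisfies $\nu_P(c_i)\le i\nu_P(f)$. Then $c_i\ne0$, so $k\ge d$ and $i\cdot(k-d,\nu_P(f))\in N_P(I^i)$. By convexity $(k-d,\nu_P(f))\in N_P(I)$. As $P$ is arbitrary, $f\in I$ by \ref{newton}(2).

Conversely, let $P_1,\dots,P_m$ be the points containing $I_d$, and suppose that a lattice point $(j,a)\notin N_{P_1}(I)$ lies in the convex hull of $N_{P_1}(I)$. Put $k=d+j$ and let $\ell$ be adapted to $I$. Since $R_d=I_d+\ell R_{d-1}$, no $P_i$ contains $\ell$. Choose non-zero linear forms $y_1\in P_1$ and $y_i\in P_i\setminus P_1$ for $i>1$. By \eqref{division} we can write
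\[
\ell^ky_1^a(y_2\cdots y_m)^d=h+\ell^sf\qquad\text{with } h\in I_kR_s,\ f\in R_k.
\]
At $P_1$ the left side has value $a$, while $\nu_{P_1}(h)>a$. So $\nu_{P_1}(f)=a$, and $f\notin I$. For $i>1$, both $h$ and the left side lie in the $P_i$-primary component of $Q_j(I)$, whose exponent is at most $d$. Hence $(j,\nu_P(f))\in N_P(I)$ for every $P\ne P_1$. Now take $r>0$ with $r\cdot(j,a)\in N_{P_1}(I^r)$. By \ref{newton}(2) applied to $I^r$, we have $f^r\in I^r$. So $I$ is not integrally closed.
\end{proof}

For a point $P$ and coprime integers $0<d<t$, put $J_P(d,t)=\overline{P^d+\M^t}$.

\begin{proposition}\label{simple}
The ideal $J=J_P(d,t)$ is simple and belongs to $\G^*$. It has order $d$ and $Q_0(J)=P^d$. Moreover $N_P(J)=T(t-d,d)$, and its other staircases are $\NN^2$.
\end{proposition}

\begin{proof}
We may assume that $P=(x_1,\dots,x_{n-1})$. Let $\omega$ be the monomial valuation with $\omega(x_i)=t$ for $i<n$ and $\omega(x_n)=d$. Then $J=\{f:\omega(f)\ge dt\}$. Indeed, this monomial ideal is integrally closed and contains $P^d+\M^t$, and the $dt$-th power of each of its monomials lies in $(x_1^d,\dots,x_{n-1}^d,x_n^t)^{dt}$.

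It follows that $o(J)=d$ and that $x_n$ is adapted to $J$. Since $x_n$ has the least value in $\M$, we also have $\M^sJ:x_n^s=J$. So $J\in\C$. A non-zero form $f$ of degree $d+j$ has $\omega(f)=d(d+j)+(t-d)\nu_P(f)$, so it lies in $J$ iff $(j,\nu_P(f))\in T(t-d,d)$. Thus $J_{d+j}=(P^a)_{d+j}$ and $Q_j(J)=P^a$, where $a\le d$ is least with $(j,a)\in T(t-d,d)$. This proves everything but simplicity.

Suppose that $J=UV$ with $U,V$ proper ideals, not necessarily homogeneous. They contain $J$, so they lie in $\M$. Let $d_U$ and $t_U$ be the orders of vanishing at the origin of the restrictions of $U$ to the $x_1$-axis and to the $x_n$-axis. Let $\omega(U)$ be the least value of $\omega$ on $U$. These three numbers are additive on products, and for $J$ they are $d$, $t$ and $dt$. We have $\omega(U)\le t\,d_U$ and $\omega(U)\le d\,t_U$, and the same for $V$. Adding shows that all four are equalities. So $t\,d_U=d\,t_U$ with $0<d_U<d$, contradicting $\GCD(d,t)=1$.
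\end{proof}

We now obtain the theorem of Conca, De Negri and Rossi \cite[4.8]{CDR}.

\begin{theorem}\label{main}
The following hold:
\begin{itemize}
\item[(1)] Products of ideals in $\G^*$ are in $\G^*$. Hence all ideals in $\G^*$ are normal.
\item[(2)] For each $I\in\G^*$ there are simple ideals $J_1,\dots,J_s\in\G^*$, with every $Q_0(J_i)$ primary, such that $I\equiv J_1\cdots J_s$.
\item[(3)] The ideals $J_i$ in (2) are unique up to order, and $J_i=J_{P_i}(d_i,t_i)$ for points $P_i$ and coprime integers $0<d_i<t_i$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Combine \ref{newton}(1), \ref{criterion} and \ref{plane}.

(2) By \ref{criterion} and \ref{plane}, each $N_P(I)$ is a sum of staircases $T(p,q)$, and only finitely many of these sums are non-empty. Let $L$ be the product of the corresponding ideals $J_P(q,p+q)$, over all points and all summands. By \ref{simple} and \ref{newton}(1), the factors are of the required kind and $L$ has the same staircases as $I$. So $I\equiv L$ by \ref{newton}(3).

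(3) Suppose first that $I\in\G^*$ is simple and $Q_0(I)$ is primary, say $Q_0(I)=P^a$ with $a>0$. Then the product $L$ is non-empty and involves only $P$, and its order is $\sum q=a\le o(I)$. By \ref{newton}(3), $I=\M^{o(I)-a}L$. Since $I$ is simple, it is a single $J_P(d,t)$.

Hence in any factorization as in (2) we have $J_i=J_{P_i}(d_i,t_i)$, and
\[
N_P(I)=\sum_{i:\,P_i=P}T(t_i-d_i,d_i)\qquad\text{for every } P.
\]
By \ref{plane}, this determines the triples $(P_i,d_i,t_i)$ up to order.
\end{proof}

\begin{example}
Let $I=(xy,yz,xz)+\M^3\subset K[x,y,z]$, as in \cite[3.17]{CDR}. Its staircase is $T(1,1)$ at the three coordinate points and $\NN^2$ elsewhere. So $L$ is the product of three ideals $J_P(1,2)=P+\M^2$, and comparing orders gives $L=\M I$.
\end{example}

\section{The associated graded ring}

In this section we apply the preceding results to Rees algebras. Here we also use Serre duality and Hochster's theorem \cite{Ho}: the semigroup ring of the lattice points of a rational polyhedral cone is Cohen-Macaulay. We compare the Rees algebra of $I$ with that of its quadratic transform, as is done for associated graded rings in dimension $2$ in \cite[3.11]{CDJR}. The difference is controlled by cohomology on a blow-up of projective space, a method used for instance in \cite{GGP}.

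Fix $I\in\G^*$ of order $d>0$, with $x_n$ adapted to $I$, and write $Q_0(I)=\bigcap_{i=1}^mP_i^{a_i}$ with $a_i>0$. Put $r=n-1$ and $A=K[x_1,\dots,x_r]$. Setting $x_n=1$ identifies $R_c$ with the space $A_{\le c}$ of polynomials of degree at most $c$. It sends $P_i$ to a maximal ideal $\p_i$ and $Q_j(I^k)$ to an ideal $\q_{k,j}$. We have $\q_{k,j}\subseteq\q_{k,j+1}$ and $\q_{k,0}=\bigcap_i\p_i^{ka_i}$. By \ref{basic}(1) and \eqref{division}, applied to $I^k$,
\begin{equation}\label{affine}
(I^k)_{kd+j}=\q_{k,j}\cap A_{\le kd+j},\qquad A=\q_{k,0}+A_{\le kd-1}\qquad(k,j\in\NN).
\end{equation}
We agree that $\p_i^b=A$ for $b\le0$.

\begin{lemma}\label{adjoint}
For every $k>0$ one has $A=\bigcap_i\p_i^{ka_i-r+1}+A_{\le kd-r}$.
\end{lemma}

\begin{proof}
By \eqref{affine}, it suffices to find $q>0$ and a surjective additive map $\theta:A\to A$ with $\theta(\p_i^{qb})\subseteq\p_i^{b-r+1}$ and $\theta(A_{\le qb-1})\subseteq A_{\le b-r}$ for all $b>0$. In characteristic $0$ take $q=1$ and $\theta=(\partial/\partial x_1)^{r-1}$.

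In characteristic $p$ we use the Cartier operator. The equalities in question are unaffected by field extension, so we may assume $K$ perfect. Let $q\ge r$ be a power of $p$. Write $f=\sum f_\beta^qx^\beta$ with $\beta\in\{0,\dots,q-1\}^r$, and put $\theta(f)=f_{(q-1,\dots,q-1)}$. Then $\theta$ is surjective and $\theta(g^qf)=g\,\theta(f)$. A monomial of degree $qb$ in $r$ generators of $\p_i$ is divisible by the $q$-th power of one of degree at least $(qb-r(q-1))/q>b-r$. This gives the first inclusion. The second follows from $q\deg\theta(f)+r(q-1)\le\deg f$ and $q\ge r$.
\end{proof}

\begin{lemma}\label{depth}
Let $B=\bigoplus_k(I^k)_{kd}$, and let $M$ be the graded $B$-module with $M_k=\q_{k,0}\cap A_{\le kd-1}$. Then $H^h_{B_+}(M)=0$ for $h<n$.
\end{lemma}

\begin{proof}
Let $X\to\PP^r$ be the blow-up of the points $P_i$, with exceptional divisors $E_i$ and hyperplane class $H$. Recall that $K_X=-(r+1)H+(r-1)\sum E_i$. Recall also that, if all $b_i\ge1-r$, then $\OO_X(-\sum b_iE_i)$ has no higher direct images on $\PP^r$, and its direct image is the ideal sheaf of the finite scheme $Z=\Spec(A/\bigcap\p_i^{b_i})$. Suppose moreover that $c\ge-r$ and $A=\bigcap\p_i^{b_i}+A_{\le c}$. Then $\OO_{\PP^r}(c)$ has no higher cohomology and its sections map onto those of $\OO_Z$. So $cH-\sum b_iE_i$ has no higher cohomology.

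Put $F=dH-\sum a_iE_i$. What we have just said applies to $kF-H$ for $k\ge0$, by \eqref{affine}, and to $K_X+kF+H$ for $k>0$, by \ref{adjoint}. With Serre duality we get
\[
H^h(X,kF-H)=0\qquad\text{for } 0<h<r \text{ and all } k\in\ZZ.
\]
The forms in $I_d$ generate $\OO_X(F)$ and define a morphism $X\to\Proj B$. Under it $\OO_X(-H)$ has no higher direct images, because $kF-H$ has no higher cohomology for $k\gg0$. Since $M=\bigoplus_{k\in\ZZ}H^0(X,kF-H)$, it follows that $H^0_{B_+}(M)=H^1_{B_+}(M)=0$ and that $H^{h+1}_{B_+}(M)_k=H^h(X,kF-H)$ for $h>0$.
\end{proof}

\begin{theorem}\label{CM}
If $I\in\G^*$ is a proper ideal, then $\Rees(I)$ and $\gr_I(R)$ are Cohen-Macaulay.
\end{theorem}

\begin{proof}
By \eqref{affine}, $\RR=\Rees(I)$ is a bigraded subring of $\RR'=\bigoplus_{k,j\in\NN}\q_{k,j}$, and $x_n$ is the element $1$ in bidegree $(0,1)$. Let $\mathfrak M$ be the homogeneous maximal ideal of $\RR$. Since $\dim\RR=n+1$, we must show that $H^h_{\mathfrak M}(\RR/x_n\RR)=0$ for $h<n$.

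Setting $x_n=0$ in $R$ maps $\RR/x_n\RR$ onto the Rees algebra of $(x_1,\dots,x_r)^d\subset A$, which is Cohen-Macaulay of dimension $n$ by Hochster's theorem. The kernel $D$ has components
\[
D_{k,j}=(\q_{k,j}\cap A_{\le kd+j-1})/(\q_{k,j-1}\cap A_{\le kd+j-1}),
\]
where $\q_{k,-1}=0$. Let $D'$ be the submodule where $j>0$. Then $D/D'=M$, so by \ref{depth} it remains to show that $H^h_{\mathfrak M}(D')=0$ for $h<n$. For $j>0$, \eqref{affine} gives $D_{k,j}\cong\q_{k,j}/\q_{k,j-1}$. Hence $D'$ is isomorphic, as an $\RR$-module, to the kernel of the surjection
\[
\RR'/x_n\RR'\longrightarrow\RR''=\textstyle\bigoplus_k\q_{k,0}.
\]

Away from the $\p_i$, the $A$-algebras $\RR'$ and $\RR''$ are polynomial rings. Over a neighbourhood of $\p_i$, which we translate to the origin, they agree with the semigroup rings of
\[
\{(\beta,k,j)\in\NN^r\times\NN^2:\ (j,\beta_1+\dots+\beta_r)\in N_{P_i}(I^k)\}
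\]
and of its face $j=0$. For $k>0$, by \ref{newton}, \ref{criterion} and \ref{plane}, $N_{P_i}(I^k)$ is the set of lattice points in $k$ times the convex hull of $N_{P_i}(I)$. So Hochster's theorem applies, and $\RR'$ and $\RR''$ are Cohen-Macaulay affine domains of dimensions $n+1$ and $n$. Therefore $D'$ has depth at least $n$ at each maximal ideal of $\RR'$ in its support.

Now $D'$ is finite over $\RR$, being an ideal of $\RR/x_n\RR$. Hence so is $\RR'/\operatorname{ann}D'\subseteq\operatorname{End}_{\RR}(D')$, and the primes of this ring that contain $\mathfrak M$ are maximal. Thus $H^h_{\mathfrak M}(D')=H^h_{\mathfrak M\RR'}(D')=0$ for $h<n$, and $\RR$ is Cohen-Macaulay.

Finally, $I\RR$ is isomorphic to the kernel of $\RR\to R$, so it has depth $n+1$. Hence $\gr_I(R)=\RR/I\RR$ has depth $n$.
\end{proof}

\end{document}
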